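\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Max}[1]{#1\textnormal{-}\max(H)}
\newcommand{\X}{\mathfrak{X}(H)}

\begin{document}

\title[A short proof of the characterization of $w$-SP-monoids]{A short proof of the characterization of $w$-SP-monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Olberding and Reinhart: the $w$-ideals of a cancellative monoid factor into radical $w$-ideals exactly when all nontrivial principal ideals have $t$-invertible radicals. The proof rests on the remark that two factors of a $t$-invertible radical $t$-ideal are $t$-comaximal, which shows at once that every $t$-maximal $t$-ideal has height one. We then derive the characterizations of $r$-almost Dedekind $r$-SP-monoids and of $r$-B\'ezout $r$-SP-monoids for an arbitrary finitary ideal system $r$.
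\end{abstract}

\maketitle

\section{Introduction}

An SP-domain is an integral domain whose ideals are finite products of radical ideals. Vaughan and Yeagy \cite{V} proved that such a domain is almost Dedekind, and Olberding \cite{Olb} determined which almost Dedekind domains occur. The theory was carried over to finitary ideal systems by Reinhart \cite{R}, to rings with zero-divisors by Ahmed and Dumitrescu \cite{AD}, and to multiplicative lattices by Olberding and Reinhart \cite{OR1}. In all these settings one looks for criteria in terms of the invertibility of radicals. Olberding and Reinhart \cite[Theorem 4.2 and Corollary 4.4]{OR2} discovered that for the $t$-system and the $w$-system it is enough to test principal ideals: $H$ is a $w$-SP-monoid if and only if $\sqrt{xH}$ is $t$-invertible for each nonzero $x\in H$.

The hard part is the sufficiency of this condition. In \cite{OR2} the monoid is first written as an intersection of discrete valuation monoids, by means of results of \cite{R}. An induction then extends the hypothesis to all $t$-finitely generated $t$-ideals. A calculus of height-one primes and a recursive extraction of radical common divisors \cite[Propositions 3.4 and 3.5]{OR2} show that the localizations at the $t$-maximal $t$-ideals are discrete valuation monoids, and the factorization itself is quoted from \cite{R}. The related lattice theorem \cite[Theorem 4.6]{OR1} assumes from the start that all nonzero compact elements have invertible radicals, and it uses a similar recursion.

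Our aim is to replace this chain of results by one step. If $x$ and $y$ are nonzero, then $\sqrt{yH}$ is a factor of the radical ideal $\sqrt{xyH}$, and a one-line computation shows that it is $t$-comaximal with its cofactor. Hence, inside a given $t$-maximal $t$-ideal containing $y$, every prime that contains $x$ also contains $y$. So the $t$-maximal $t$-ideals have height one, and the radical factors of an ideal can then be written down explicitly. This step is the new ingredient. The construction of the factors and the proof of necessity are condensed versions of known arguments, whose sources we name where they occur. All of them are given in full, and nothing is assumed beyond the basic facts on ideal systems listed in Section 2.

In Section 2 we fix the terminology. In Section 3 we construct radical factorizations and show that they force dimension one when the ideal system is modular. Section 4 contains the comaximality argument and the main result, Theorem~\ref{main}. Section 5 is not needed for that theorem. There we deduce the characterizations for general finitary ideal systems from the case of the $t$-system, which reverses the order of \cite{OR2}.

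\section{Ideal systems}

In this section we collect the definitions and the standard facts that we use. Our terminology is that of \cite{HA,OR2}. By a monoid we mean a commutative multiplicative semigroup with identity and at least two elements whose nonzero elements are cancellative. The set $z(H)$ of zero elements of a monoid $H$ has at most one element, and $H^{\bullet}=H\setminus z(H)$. A monoid that equals its quotient monoid has no nontrivial proper ideal and satisfies all conditions of Theorem~\ref{main} trivially, so we exclude this case.

\begin{center}
\textit{From now on $H$ is a monoid with quotient monoid $G\neq H$,\\ and $r$ is a finitary ideal system on $H$.}
\end{center}

Thus $r$ assigns to each $X\subseteq H$ a set $X_r\subseteq H$ in such a way that $XH\cup z(H)\subseteq X_r$, that $X\subseteq Y_r$ implies $X_r\subseteq Y_r$, that $cX_r=(cX)_r$ for $c\in H$, and that $X_r$ is the union of the sets $E_r$ with $E\subseteq X$ finite. As usual, $r$ is extended to fractional subsets of $G$, and $(XY)_r=(X_rY)_r$. The sets $X_r\subseteq H$ are the \emph{$r$-ideals}, and those other than $z(H)$ are \emph{nontrivial}. The \emph{$r$-product} of $I$ and $J$ is $(IJ)_r$. We write $p\leq r$ if $X_p\subseteq X_r$ for all $X$. The system $r$ is \emph{modular} if $(I\cup J)_r\cap N=(I\cup(J\cap N))_r$ for all $r$-ideals $I,J,N$ with $I\subseteq N$.

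Put $X^{-1}=\{u\in G\mid uX\subseteq H\}$, and note that $X^{-1}=(X_r)^{-1}$. An $r$-ideal $I$ is \emph{$r$-invertible} if $(II^{-1})_r=H$, and \emph{divisorial} if $I=(I^{-1})^{-1}$. The finitary ideal systems $s$ and $t$ are determined by $E_s=EH\cup z(H)$ and $E_t=(E^{-1})^{-1}$ for finite $E$. We have $s\leq r\leq t$, the system $s$ is modular, and $t$-finitely generated $t$-ideals are divisorial. We denote by $\Max{r}$ the set of $r$-maximal $r$-ideals and by $\X$ the set of minimal nontrivial prime $s$-ideals. The following facts can be found in \cite[Chapters 2--7, 11 and 12]{HA}. In them $I$ and $J$ are $r$-ideals.

\begin{itemize}
\item[(I)] If $I\neq H$, then $I$ lies in some $M\in\Max{r}$, and each such $M$ is prime. Every prime $s$-ideal above $I$ contains one that is minimal above $I$. These minimal primes are $r$-ideals, and their intersection is $\sqrt I$. In particular, the elements of $\X$ are $t$-ideals.
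\item[(II)] Localization at a prime $s$-ideal $P$ commutes with radicals and finite intersections. The set $I_P\cap H$ is an $r$-ideal, which is $P$-primary if $P$ is minimal above $I$. Moreover, $I=\bigcap_{M\in\Max{r}}I_M$.
\item[(III)] A nontrivial $I$ is $r$-invertible if and only if it is $r$-finitely generated and $I_M$ is principal for all $M\in\Max{r}$. In this case $I$ is divisorial. If $(IJ)_r$ is $r$-invertible, then so are $I$ and $J$.
\end{itemize}

By (I) and (III), the $r$-invertible $r$-ideals are the divisorial ideals $I$ for which $II^{-1}$ lies in no element of $\Max{r}$. So they depend only on the set $\Max{r}$.

For a modular finitary ideal system $p\leq r$, the \emph{$p$-modularization} $\widetilde{r_p}$ of $r$ sends $X$ to the set of all $x\in H$ such that $xF\subseteq X_p$ for some $F\subseteq H$ with $F_r=H$. The $w$-system is $\widetilde{t_s}$. We include the routine verification of the two properties that we need.

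\begin{lemma}\label{modularization} $[$cf. \cite[Lemma 2.1]{OR2}$]$ The map $q=\widetilde{r_p}$ is a modular finitary ideal system, and $\Max{q}=\Max{r}$.
\end{lemma}

\begin{proof} Let $M$ range over $\Max{r}$. Since $F_r=H$ means that $F$ lies in no $M$, we have $X_q=\bigcap_M(X_p)_M$. This gives $X_p\subseteq X_q$ and $cX_q=(cX)_q$. If $X\subseteq Y_q$, then each of the $p$-ideals $(Y_p)_M\cap H$ contains $X_p$, whence $X_q\subseteq Y_q$. The set $F$ in the definition can be taken finite, so $q$ is finitary. The formula also shows that $X_q=H$ if and only if $X_r=H$, and so the maximal ideals agree. Finally, let $I,J,N$ be $q$-ideals with $I\subseteq N$, and let $x\in(I\cup J)_q\cap N$. For some $F$ with $F_r=H$ we have $xF\subseteq(I\cup J)_p\cap N=(I\cup(J\cap N))_p$, and hence $x\in(I\cup(J\cap N))_q$. The other inclusion is trivial.
\end{proof}

\section{Factorization in finitary ideal systems}

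We call $H$ an \emph{$r$-SP-monoid} if all its $r$-ideals are finite $r$-products of radical $r$-ideals. We call it \emph{$r$-almost Dedekind} if each $H_M$ with $M\in\Max{r}$ is a discrete valuation monoid, that is, has only principal $s$-ideals. The proofs are organized around two conditions, which already appear in \cite{Olb,OR1,R}.

\begin{itemize}
\item[$(R_r)$] Each nontrivial prime $r$-ideal contains an $r$-invertible radical $r$-ideal.
\item[$(D_r)$] Each $M\in\Max{r}$ belongs to $\X$ and contains an $r$-invertible radical $r$-ideal.
\end{itemize}

Observe that $(D_r)$ depends only on $\Max{r}$. If the principal ideals are finite $r$-products of radical $r$-ideals, then $(R_r)$ holds by (III). In particular, an $r$-almost Dedekind $r$-SP-monoid satisfies $(D_r)$. The next result is the converse. We prove it with the level sets of the valuations of an ideal, a device familiar from domains (see \cite{HOR} and \cite[Section 5]{Sp}).

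\begin{proposition}\label{factor} $[$cf. \cite[Theorem 3.3 and Corollary 3.4]{R} and \cite[Theorem 3.1]{OR1}$]$ Let $H$ satisfy $(D_r)$. Then $H$ is $r$-almost Dedekind, and each $r$-ideal $I$ has the form $I=(I_1\cdots I_n)_r$ with radical $r$-ideals $I_1\subseteq\cdots\subseteq I_n$.
\end{proposition}

\begin{proof} The letters $M$ and $N$ denote elements of $\Max{r}$. Fix $M$ and an $r$-invertible radical $r$-ideal $J\subseteq M$. As $M\in\X$, every nontrivial proper $s$-ideal of $H_M$ has radical $M_M$. Hence $M_M=J_M=\pi H_M$ for some $\pi\in H^{\bullet}$, and each nonzero $x\in H_M$ divides a power of $\pi$. So there is a largest $k$ with $x\in\pi^kH_M$, and $x/\pi^k$ is a unit. Thus $H_M$ is a discrete valuation monoid.

For $X\subseteq H$ with $X\nsubseteq z(H)$ define $\nu_M(X)\in\mathbb N_0$ by $XH_M=\pi^{\nu_M(X)}H_M$. Clearly, $\nu_M(XY)=\nu_M(X)+\nu_M(Y)$. By (II), $\nu_M(X_r)=\nu_M(X)$, a nontrivial $r$-ideal is determined by its values, and a nontrivial radical $r$-ideal has all its values in $\{0,1\}$.

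The ideal $z(H)$ is radical, so let $I$ be nontrivial. Write $J=F_r$ with $F$ finite and put $e=\nu_M(I)$. The finite set $F^e$ lies in $I_M$, so $c_MF^e\subseteq I$ for some $c_M\in H\setminus M$. Since $\nu_N(F)\leq1$ for all $N$, we obtain
\begin{equation}\label{estimate}
\nu_N(I)\leq\nu_M(I)\quad\textnormal{whenever }c_M\notin N.
\end{equation}
No $N$ contains all the elements $c_M$. As $r$ is finitary, finitely many of them have the same property. By \eqref{estimate} there is therefore an $n\in\mathbb N$ with $\nu_N(I)\leq n$ for all $N$. For $k\in[1,n]$ put
\[
I_k=\bigcap\{N\mid\nu_N(I)\geq k\},
\]
where the empty intersection is $H$. These are radical $r$-ideals with $I\subseteq I_1\subseteq\cdots\subseteq I_n$. If $\nu_M(I)\geq k$, then $I_k\subseteq M$, so $\nu_M(I_k)=1$. If $\nu_M(I)<k$, then $c_M\in I_k$ by \eqref{estimate}, so $\nu_M(I_k)=0$. Consequently, $(I_1\cdots I_n)_r$ and $I$ have the same value at every $M$.
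\end{proof}

Next we turn to the necessity of $(D_r)$. As in \cite{R}, the \emph{$r$-prime power condition} says that each primary $r$-ideal $I$ equals $((\sqrt I)^k)_r$ for some $k\in\mathbb N$. The monoid $H$ is \emph{primary $r$-ideal inclusive} if for any prime $r$-ideals $P\subsetneq Q$ there is a primary $r$-ideal $I$ with $P\subseteq I\subsetneq\sqrt I\subseteq Q$. The first part of the next lemma is \cite[Proposition 3.10(1)]{R}. The second part and its proof are from \cite[Lemma 3.7]{OR2}.

\begin{lemma}\label{primary} The following hold.
\begin{itemize}
\item[(1)] An $r$-SP-monoid satisfies the $r$-prime power condition.
\item[(2)] If $r$ is modular, then $H$ is primary $r$-ideal inclusive.
\end{itemize}
\end{lemma}

\begin{proof} (1) Write an $L$-primary $r$-ideal $I$ as an $r$-product of radical $r$-ideals. All factors contain $L$. Say $k$ of them equal $L$. The product of the others contains an element $c\notin L$, so $k\geq1$ and $cL^k\subseteq I\subseteq(L^k)_r$. Since $I$ is primary, $I=(L^k)_r$.

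(2) Let $P\subsetneq Q$ be prime $r$-ideals, $y\in Q\setminus P$ and $A=(y^2H\cup P)_r$. Choose a prime $L\subseteq Q$ minimal above $A$. Then $I=A_L\cap H$ is $L$-primary and contains $P$. By modularity, $A\cap yH=(y^2H\cup yP)_r\subseteq yL$. So $cy\in A$ forces $c\in L$, which means that $y\in L\setminus I$.
\end{proof}

The following argument is a shortened form of \cite[Lemmas 4.2--4.4]{OR1}, which in turn builds on \cite{AD,V}.

\begin{proposition}\label{dimension} Let $H$ be primary $r$-ideal inclusive and satisfy $(R_r)$ and the $r$-prime power condition. Then $H$ satisfies $(D_r)$. In particular, if $r$ is modular, then every $r$-SP-monoid satisfies $(D_r)$.
\end{proposition}

\begin{proof} By (I) it suffices to rule out nontrivial prime $r$-ideals $P\subsetneq Q$. For any such pair there is a primary $r$-ideal between $P$ and $Q$ that differs from its radical $L$ and is an $r$-power of $L$. Hence
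\begin{equation}\label{square}
P\subseteq(L^2)_r\subsetneq L\subseteq Q\quad\textnormal{for some prime $r$-ideal }L.
\end{equation}
Fix $P$ and $L$ as in \eqref{square}, and pick $b\in L\setminus(L^2)_r$. By \eqref{square}, applied to pairs with larger member $L$, every nontrivial prime $r$-ideal properly contained in $L$ lies in $(L^2)_r$. So $L$ is minimal above $bH$. The $L$-primary $r$-ideal $bH_L\cap H$ is an $r$-power of $L$ containing $b$, and thus it equals $L$. Therefore, $P\subseteq(L^2)_r\subseteq b^2H_L$.

Now let $J\subseteq P$ be an $r$-invertible radical $r$-ideal. Then $J_L=b^2cH_L$ for some nonzero $c\in H_L$. This ideal is radical and contains $(bc)^2$, so it contains $bc$. Thus $b$ is a unit of $H_L$, a contradiction. The last statement follows from Lemma~\ref{primary}.
\end{proof}

\section{On the $t$-system and the $w$-system}

In this section we prove the main theorem. It is well known that two factors of a square-free element have no common nonunit divisor (see \cite{JMMZ} for square-free and radical elements of monoids). For radical ideals more is true.

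\begin{lemma}\label{comaximal} Let $A$ and $B$ be $t$-ideals such that $C=(AB)_t$ is radical and $t$-invertible. Then $(A\cup B)_t=H$.
\end{lemma}

\begin{proof} By (III), $A$ and $B$ are $t$-finitely generated. So $(A\cup B)_t$ is divisorial, and it suffices to show that every $u\in(A\cup B)^{-1}$ lies in $H$. For $a\in A$ and $b\in B$ we have $uab\in H$ and
\[
(uab)^2=(ua)(ub)ab\in C,
\]
so $uab\in C$. Hence $uC\subseteq C$, and $u\in(CC^{-1})^{-1}=H$.
\end{proof}

\begin{proposition}\label{key} If $\sqrt{xH}$ is $t$-invertible for all $x\in H^{\bullet}$, then $H$ satisfies $(D_t)$.
\end{proposition}

\begin{proof} Let $M\in\Max{t}$, let $P\subseteq M$ be a nontrivial prime $s$-ideal, and let $x\in P$ and $y\in M$ be nonzero. Put $A=\sqrt{yH}$ and $C=\sqrt{xyH}$. Since $C\subseteq A$ and $A$ is $t$-invertible, $B=(CA^{-1})_t$ is a $t$-ideal of $H$ with $(AB)_t=C$. As $A\subseteq M$, Lemma~\ref{comaximal} gives $B\nsubseteq M$. But $AB\subseteq C\subseteq P$, and so $y\in A\subseteq P$. Thus $P=M$, that is, $M\in\X$. Moreover, $M$ contains the $t$-invertible radical $t$-ideal $A$.
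\end{proof}

\begin{theorem}\label{main} $[$\cite[Theorem 4.2 and Corollary 4.4]{OR2}$]$ The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is a $w$-SP-monoid.
\item[(2)] For all $x\in H^{\bullet}$, the ideal $\sqrt{xH}$ is $t$-invertible $($equivalently, $w$-invertible$)$.
\item[(3)] $H$ is a $t$-SP-monoid and is $t$-almost Dedekind.
\item[(4)] Each $t$-ideal is a finite $t$-product of pairwise comparable radical $t$-ideals.
\item[(5)] Each $w$-ideal is a finite $w$-product of pairwise comparable radical $w$-ideals.
\end{itemize}
\end{theorem}

\begin{proof} By Lemma~\ref{modularization}, $w$ is modular and $\Max{w}=\Max{t}$. So $t$ and $w$ have the same invertible ideals, and $(D_t)$ and $(D_w)$ are the same condition. We show that each of (1)--(5) is equivalent to it.

$(D_t)\Rightarrow$ (1), (3), (4), (5): Apply Proposition~\ref{factor} to $t$ and to $w$.

(4) $\Rightarrow$ (2), (5) $\Rightarrow$ (2): In such a factorization of $xH$ the smallest factor is $\sqrt{xH}$, and it is invertible by (III).

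(2) $\Rightarrow(D_t)$: This is Proposition~\ref{key}.

(1) $\Rightarrow(D_w)$: This is Proposition~\ref{dimension}.

(3) $\Rightarrow(D_t)$: This was noted before Proposition~\ref{factor}.
\end{proof}

The proof applies without change if $w$ is replaced by $\widetilde{t_p}$ for any modular finitary ideal system $p$. This covers the usual $w$-operation of an integral domain, for which $p$ is the system of ring ideals.

\section{On the characterizations for arbitrary finitary ideal systems}

Finally, we derive the other descriptions given in \cite[Theorems 3.9, 3.10, 4.2 and 4.3]{OR2}. The monoid $H$ is \emph{$r$-treed} if the prime $r$-ideals below each $M\in\Max{r}$ are totally ordered. It is an \emph{$r$-finite conductor monoid} if the intersection of any two principal ideals is $r$-finitely generated, and it is \emph{$r$-B\'ezout} if its $r$-finitely generated $r$-ideals are principal. If $(D_r)$ holds, then a comparison of the values $\nu_M$ yields
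\begin{equation}\label{lcm}
\big((xH\cap yH)\{x,y\}\big)_r=xyH\quad\textnormal{for all }x,y\in H^{\bullet}.
\end{equation}

\begin{theorem}\label{general} Let $p\leq r$ be a modular finitary ideal system $($for instance, $p=s)$. The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is an $r$-SP-monoid and is $r$-almost Dedekind.
\item[(2)] $H$ is $r$-treed and satisfies $(R_r)$.
\item[(3)] $H$ is primary $r$-ideal inclusive and satisfies $(R_r)$ and the $r$-prime power condition.
\item[(4)] All nontrivial $r$-finitely generated $r$-ideals have $r$-invertible radicals.
\item[(5)] The primes minimal above nontrivial $r$-finitely generated $r$-ideals belong to $\X$, and $\sqrt{xH}$ is $r$-invertible for all $x\in H^{\bullet}$.
\item[(6)] $\Max{r}=\Max{t}$, and $\sqrt{xH}$ is $t$-invertible for all $x\in H^{\bullet}$.
\item[(7)] $\Max{r}=\Max{t}$, $H$ is an $r$-finite conductor monoid, and the principal ideals are finite $r$-products of radical $r$-ideals.
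\item[(8)] $H$ is an $\widetilde{r_p}$-SP-monoid.
\end{itemize}
\end{theorem}

\begin{proof} We know from Section 3 and Lemma~\ref{modularization} that (1) and (8) are equivalent to $(D_r)$. If all $r$-maximal $r$-ideals are $t$-ideals, as they are under $(D_r)$, then $\Max{r}=\Max{t}$. So (6) is equivalent to $(D_r)$ by Theorem~\ref{main} and its proof.

\smallskip
$(D_r)\Rightarrow$ (2), (3), (4), (5), (7): Condition (2) is clear. If $P\subsetneq Q$ are prime $r$-ideals, then $P$ is trivial and $Q$ is $r$-maximal, so $(Q^2)_r$ is $Q$-primary and has value $2$ at $Q$. With Lemma~\ref{primary}(1) this gives (3). A nontrivial $r$-finitely generated $r$-ideal is $r$-invertible by (III), and hence so is its radical, which is the first factor in Proposition~\ref{factor}. This gives (4) and (5). By \eqref{lcm}, $xH\cap yH$ is $r$-invertible for $x,y\in H^{\bullet}$, and (7) follows.

\smallskip
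(3) $\Rightarrow(D_r)$: This is Proposition~\ref{dimension}.

\smallskip
(4) $\Rightarrow$ (6), (5) $\Rightarrow$ (6): Since $r$-invertible $r$-ideals are $t$-invertible, we need only show that each $M\in\Max{r}$ is a $t$-ideal. Let $F\subseteq M$ be finite with $F\nsubseteq z(H)$. Some $t$-ideal lies between $F$ and $M$, namely $\sqrt{F_r}$ in case (4) and a prime minimal above $F_r$ in case (5). Thus $F_t\subseteq M$.

\smallskip
(2) $\Rightarrow(D_r)$: Let $M\in\Max{r}$. For each $r$-ideal $I\subseteq M$ we have $(\sqrt I)_M=P_M$, where $P$ is the only prime below $M$ that is minimal above $I$. So the $r$-invertible radical $r$-ideals in $M$ localize to pairwise comparable principal prime ideals, and hence all to the same ideal $\pi H_M$. By $(R_r)$, $\pi\in(\sqrt{yH})_M$ for each nonzero $y\in M$. Thus $y$ divides a power of the prime element $\pi$ in $H_M$, and so it is associated to a power of $\pi$. Therefore, $M\in\X$.

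\smallskip
(7) $\Rightarrow$ (2): As $(R_r)$ holds, it suffices to show that each $H_M$ with $M\in\Max{r}$ is a valuation monoid. We first check that $H$ is completely integrally closed (cf. \cite[Proposition 3.10(3)]{R}) and then conclude by a classical argument (cf. \cite{Z}).

\smallskip
\textsc{Claim.} If $x\in H^{\bullet}$, $u\in G$ and $xu^n\in H$ for all $n\in\mathbb N$, then $u\in H$.

\smallskip
Write $xH=(J_1\cdots J_k)_r$ with $r$-invertible radical $r$-ideals $J_i$, and put $W=J_2\cdots J_k$. Then $u^nJ_1W\subseteq H$ for all $n$. For $a\in J_1W$ we have $(u^na)^2=(u^{2n}a)a\in J_1$, so $u^na\in J_1$. Hence $u^nW\subseteq(J_1J_1^{-1})^{-1}=H$ for all $n$. Removing the other factors in the same way gives $u\in H$.\qed(Claim)

\smallskip
Let $x,y\in H^{\bullet}$, $K=\{x,y\}$ and $A=(KK^{-1})_t$. Since $xyK^{-1}=xH\cap yH$ is $t$-finitely generated, so is $A$, and thus $A$ is divisorial. If $u\in A^{-1}$, then $uK^{-1}\subseteq K^{-1}$, so $u^n\in K^{-1}$ for all $n$, and $u\in H$ by the claim. Therefore, $A=H$. As $M$ is a $t$-ideal, there is a $v\in K^{-1}$ with, say, $xv\notin M$. Then $y/x=(yv)/(xv)\in H_M$.
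\end{proof}

\begin{corollary}\label{bezout} Let $H$ satisfy the conditions of Theorem~\ref{general}. The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is $r$-B\'ezout.
\item[(2)] Each principal ideal is a finite product of pairwise comparable radical principal ideals.
\item[(3)] All principal ideals have principal radicals.
\item[(4)] All $r$-finitely generated $r$-ideals have principal radicals.
\end{itemize}
\end{corollary}

\begin{proof} (1) $\Rightarrow$ (2): The factors of a nontrivial principal ideal in Proposition~\ref{factor} are $r$-invertible, and hence principal.

(2) $\Rightarrow$ (3): The radical is the smallest factor.

(3) $\Rightarrow$ (4): We use induction on the number of nonzero generators. Let $\sqrt{F_r}=aH$ and $\sqrt{yH}=bH$ with $a,b\in H^{\bullet}$. Then $aH\cap bH=\sqrt{abH}$ is principal, and so is $\{a,b\}_r$ by \eqref{lcm}. Hence $\sqrt{(F\cup\{y\})_r}=\sqrt{\{a,b\}_r}$ is principal.

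(4) $\Rightarrow$ (1): Let $I$ be a nontrivial proper $r$-finitely generated $r$-ideal and $\sqrt I=aH$. Then $a^{-1}I$ is an $r$-finitely generated $r$-ideal with $\max_M\nu_M(a^{-1}I)=\max_M\nu_M(I)-1$. By induction on this maximum, $I$ is principal.
\end{proof}

Note that an $r$-B\'ezout monoid is $r$-treed, and that under $(D_r)$ the $r$-B\'ezout property says precisely that all $r$-invertible $r$-ideals are principal. So Theorem~\ref{general} and Corollary~\ref{bezout} together also give the descriptions of $r$-B\'ezout $r$-SP-monoids in \cite[Theorems 3.10 and 4.3(B) and Corollary 4.5]{OR2}.

\end{document}
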